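# The $n$-component KP hierarchy on plane bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Cheng and Wang proved that the two-component discrete KP hierarchy is equivalent to Lax equations built on the operator $H=\Lambda_1\Delta_2+\rho$, which is a weighted adjacency operator of the honeycomb lattice. We extend this equivalence to a class of plane bipartite graphs that realizes every convex lattice polygon. When the zigzag paths have $n$ directions, the unknowns are the nonzero edge weights, which need not be periodic, and $n$ scalar Lax operators. We prove that the resulting Lax hierarchy is equivalent to the $n$-component KP hierarchy. The unknowns obey no constraint, and all initial data give a unique formal solution. In particular, the formal solutions of the two-component discrete KP Lax equations come from three-component KP tau functions. We also characterize the reduction attached to any partition with $n$ parts.

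## 1. Introduction

The KP hierarchy and its multi-component versions [7, 14, 16] can be written as bilinear equations or as Lax equations, and the passage between the two forms is a basic problem of the theory. The $n$-component KP hierarchy is the equation

$$\sum_{a=1}^n \operatorname{Res}_z\, e^{\xi(t^{(a)}-t'^{(a)},z)}\,\phi_a(p,t,z)\,\tilde\phi_a(q,t',z)=0,\qquad p,q\in\mathbb Z^n,\quad |p|=1,\quad |q|=-1, \tag{1}$$

for a family $\tau_m(t)$ with $m\in\mathbb Z^n$ and $|m|:=\sum_a m_a=0$, where

$$\phi_a(p)=\varepsilon_a(p)\,z^{p_a-1}\tau_{p-\mathbf e_a}(t-[z^{-1}]_a),\qquad \tilde\phi_a(q)=\varepsilon_a(q)\,z^{-q_a-1}\tau_{q+\mathbf e_a}(t+[z^{-1}]_a). \tag{2}$$

Here $t=(t^{(a)}_k)_{1\le a\le n,\,k\ge1}$, $\xi(x,z)=\sum_k x_kz^k$, the $\mathbf e_a$ are the standard basis vectors, and $\varepsilon_a(p)=(-1)^{p_1+\dots+p_{a-1}}$. The shift $[z^{-1}]_a$ adds $z^{-k}/k$ to $t^{(a)}_k$. All functions of $t$ in this paper are formal power series.

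Two kinds of Lax formulation are relevant here.

* The first uses $n\times n$ matrix pseudo-differential operators at a fixed $m$ [7, 14].
* The second, which goes back to Shiota [17], uses scalar operators modulo an auxiliary operator $H$. Cui, Wang, Cao and Cheng [6] derived such equations from (1) for $n=3$.

The strongest result of the second kind that we know is due to Cao, Cheng and Wang [5]. Let $\Lambda_1,\Lambda_2$ be the shifts on $\mathbb Z^2$ and $H=\Lambda_1\Lambda_2-\Lambda_1+\rho$. They showed that the two-component discrete KP hierarchy, a generalization of the discrete KP hierarchy [1], is equivalent to

$$\partial_{t^{(a)}_k}L_c=[\pi_c(B^{(a)}_k),L_c],\qquad \partial_{t^{(a)}_k}H=C^{(a)}_kH-HB^{(a)}_k,\qquad HL_c=\hat L_cH,\qquad a,c=1,2. \tag{3}$$

Here $L_1=\Lambda_1+\cdots$ and $L_2=u\Lambda_2^{-1}+\cdots$ are Laurent series in $\Lambda_1^{-1}$ and $\Lambda_2$ respectively. The map $\pi_c$ eliminates the other shift modulo $H$, and $B^{(a)}_k$, $C^{(a)}_k$, $\hat L_c$ are explicit.

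This $H$ is a weighted adjacency operator of the honeycomb lattice. In the present paper it is replaced by the weighted adjacency operator of any *$n$-labelled graph* $\Gamma$, as defined in Section 2. Every convex lattice $n$-gon is the Newton polygon of a periodic graph of this kind, and $H$ is then a matrix difference operator in $\Lambda_1,\Lambda_2$ with variable coefficients. The hierarchy reads

$$\partial_{t^{(a)}_k}L_c=[\pi_c(B_{a,k}),L_c],\qquad \partial_{t^{(a)}_k}H=C_{a,k}H-HB_{a,k},\qquad a,c=1,\dots,n,$$

where each $L_c$ is a scalar operator in one discrete variable. Our main result, Theorems 7 and 11, goes beyond [5] in three ways.

* For every $n\ge3$ and every such $\Gamma$, this hierarchy is equivalent to (1), for tau functions that are invertible on the faces of $\Gamma$.
* There is no constraint like the third equation of (3). Arbitrary nonzero weights and arbitrary $L_1,\dots,L_n$ are the initial data of exactly one solution.
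* For the honeycomb lattice, the solutions of (3) come from solutions of the whole three-component KP hierarchy.

Several ingredients are taken from earlier work. Flows of the form $\partial H=CH-HB$ are due to Manakov [15]. Grushevsky and Krichever [11] constructed such flows, with Lax operators, for a four-point operator with a Prym symmetry; see also [18]. The labelling $d$ below is Fock's discrete Abel map [8], and the matchings $M_a$ are the extremal matchings of dimer theory [4, 9, 12]. Periodic weights carry the integrable systems of Goncharov and Kenyon [9]. Finite dimer models indexed by integers on the sides of the polygon are built from such weights in [19]. For weights coming from a Riemann surface, the wave functions and formula (16), with theta functions in place of $\tau$, appear in [2, 3, 8]. Here the weights are arbitrary and no spectral curve is available. We use instead $n$ different inverses of $H$, an approach suggested by the expansions of $H^{-1}$ in [5, 6].

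Section 2 constructs the wave functions of $H$. Section 3 derives the Lax equations from (1), and Section 4 proves the converse and recovers (3). Section 5 treats reductions, and Section 6 contains conclusions.

## 2. The operator $H$ and its wave functions

Let $n\ge3$, and read labels modulo $n$. Let $\Gamma$ be a connected bipartite graph without multiple edges. It is embedded in the plane so that bounded sets meet finitely many edges and the faces are bounded discs. Write $\mathsf B,\mathsf W,\mathsf F$ for the sets of black vertices, white vertices and faces. For an edge $wb$, let $l$ and $r$ be the faces on the left and on the right when one walks from $w$ to $b$.

Suppose that a map $d=(d_1,\dots,d_n):\mathsf B\sqcup\mathsf W\sqcup\mathsf F\to\mathbb Z^n$ is given, with $|d|=0$ on faces, and that every edge has two labels $\alpha\ne\beta$ such that

$$d(r)=d(w)+\mathbf e_\alpha,\qquad d(l)=d(w)+\mathbf e_\beta,\qquad d(b)=d(w)+\mathbf e_\alpha+\mathbf e_\beta. \tag{4}$$

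We say that this edge and its two ends *carry* $\alpha$ and $\beta$. The *arc* of the edge is $\{\alpha,\alpha+1,\dots,\beta-1\}\subset\mathbb Z/n$. We call $\Gamma$ **$n$-labelled** if the following conditions hold.

* **(G1)** At each vertex, the arcs of the incident edges form a partition of $\mathbb Z/n$.
* **(G2)** For each $a$ and each $j\in\mathbb Z$, the edges $wb$ that carry $a$ and have $d_a(w)=j$ form one doubly infinite simple path $Z_{a,j}$.
* **(G3)** There are linear forms $\ell_a$ on the plane such that $d_a-\ell_a$ is bounded on the vertices, and the numbers $\det(\ell_a,\ell_{a+1})$ are all positive or all negative.

By (G1), the edges whose arc contains $a$ form a perfect matching $M_a$. A vertex that carries $a$ has exactly two edges carrying $a$. One has $\alpha=a$ and lies in $M_a\setminus M_{a-1}$. The other has $\beta=a$ and lies in $M_{a-1}\setminus M_a$. An edge that does not carry $a$ lies in both matchings or in neither.

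By (G3), a set of vertices is finite if $d_a$ and $d_{a+1}$ are bounded on it. It is also finite if $d_a$ is bounded and $d_{a-1},d_{a+1}$ are bounded above on it, because $\ell_{a-1}=\lambda\ell_a-\mu\ell_{a+1}$ with $\mu>0$.

**Example.** The honeycomb lattice is 3-labelled. Take for $\mathsf B,\mathsf F,\mathsf W$ the points of $\mathbb Z^3$ with coordinate sum $1,0,-1$, project them along $(1,1,1)$, and let $d$ be the identity.

More generally, let $\Gamma$ be the lift to the plane of a *properly ordered* graph on the torus [12], [13, Section 4]. Its zigzag paths, which turn maximally right and left in alternation, are then simple and have nonzero homology classes. Those passing through a vertex have distinct directions, and their cyclic order around the vertex is that of their directions. The homology classes sum to zero and form the boundary of the Newton polygon. Every convex lattice polygon with nonempty interior occurs [12, 9].

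Number the $n$ directions in this cyclic order, and draw the zigzag paths through the midpoints of their edges. Those of direction $a$ are disjoint and cut the plane into strips. Let $d_a$ number the strips, increasing from the white side of each path to its black side, with constants chosen so that $|d|=0$ on faces. Then (4) and (G2) hold by construction, and (G1) is the ordering condition. Condition (G3) holds by periodicity, since consecutive sides of a convex polygon turn through an angle less than $\pi$. For the square lattice one gets $n=4$ and the general four-point operator $h_{00}+h_{10}\Lambda_1+h_{01}\Lambda_2+h_{11}\Lambda_1\Lambda_2$.

From now on $\Gamma$ is any $n$-labelled graph. An **$a$-path** is a walk $b_0,w_0,b_1,w_1,\dots$ with $w_ib_i\in M_a$ and $w_ib_{i+1}\notin M_a$.

**Lemma 1.** *Let $c\in\{a,a+1\}$.*

1. *Along an $a$-path, $d_c(b_i)$ does not increase. If it is constant and some edge carries $c$, then all later edges carry $c$.*
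2. *An $a$-path never returns to a black vertex.*
3. *There are finitely many $a$-paths from $b$ to $w$, and none unless $d_c(w)\le d_c(b)$.*

*Proof.* At a vertex that carries $c$, the edge in $M_a$ carries $c$. Also, $d_c(b)-d_c(w)$ is $1$ or $0$ according as the edge $wb$ carries $c$ or not. At $w_i$ this gives $d_c(b_{i+1})\le d_c(b_i)$, with equality exactly when both or neither of the two edges carry $c$. At $b_{i+1}$ it shows that the label $c$ passes from $w_ib_{i+1}$ to $w_{i+1}b_{i+1}$. This proves (1) of the lemma.

On a closed $a$-path, $d_{a+1}(b_i)$ is constant, so all edges or no edges carry $a+1$. The first case contradicts (G2). In the second case the path is also a closed $(a+1)$-path. Repeating the argument, we find that its edges carry no label at all, which is absurd.

Finally, an $a$-path from $b$ to $w$ satisfies $d_c(w)\le d_c(b_i)\le d_c(b)$ for both values of $c$. So it stays in a finite set, and it repeats no black vertex. ∎

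Let $R$ be a commutative $\mathbb C$-algebra. Let $H$ be a $\mathsf W\times\mathsf B$ matrix whose entry $H(w,b)$ is a unit of $R$ if $wb$ is an edge, and is zero otherwise. Write $H=D+D'$, where $D$ is the part supported on $M_a$, and put

$$G_a=\sum_{i\ge0}(-D^{-1}D')^iD^{-1}. \tag{5}$$

The entry $G_a(b,w)$ is a sum of Laurent monomials in the weights, one for each $a$-path from $b$ to $w$. This sum is finite by Lemma 1, and $HG_a=1$, $G_aH=1$. Hence the matrices $K_a=G_a-G_{a-1}$ satisfy

$$HK_a=0,\qquad K_aH=0,\qquad \sum_aK_a=0.$$

**Lemma 2.** *We have $K_a(b,w)=0$ unless $d_a(w)<d_a(b)$. If $b$ and $w$ lie on the same path $Z_{a,j}$, then $K_a(b,w)$ is a unit. On an edge $wb$,*

$$H(w,b)K_a(b,w)=\delta_{a,\alpha}-\delta_{a,\beta}. \tag{6}$$

*Proof.* Lemma 1 applies with $c=a$ both to $a$-paths and to $(a-1)$-paths. If $d_a(w)>d_a(b)$, there are no such paths from $b$ to $w$. If $d_a(w)=d_a(b)$, then $d_a(b_i)$ is constant and the last edge does not carry $a$, so no edge carries $a$. The two sets of paths then coincide, and their contributions cancel.

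If $b,w\in Z_{a,j}$, then $d_a(b_i)$ is constant and the first edge carries $a$. So the path is the segment of $Z_{a,j}$ from $b$ to $w$. This segment is an $a$-path or an $(a-1)$-path, but not both, and $K_a(b,w)$ is a signed monomial. A segment with one edge gives (6). ∎

For each $a$ fix a *transversal*, that is, one black vertex $b_{a,j}\in Z_{a,j}$ for each $j$. Put $Q_a(j,w)=K_a(b_{a,j},w)$. A matrix is called *row-finite* if each of its rows has finite support.

**Proposition 3.** *There is a $\mathsf B\times\mathbb Z$ matrix $P_a$, whose entries are Laurent polynomials in the weights, with the following properties.*

1. *$HP_a=0$, $P_a(b_{a,j},i)=\delta_{ij}$, and $P_a(b,j)=0$ for $j\ge d_a(b)$.*
2. *If $H\chi=0$ and $\chi(b)=0$ for $d_a(b)\ll0$, then $\chi(b)=\sum_jP_a(b,j)\chi(b_{a,j})$. In particular $K_a=P_aQ_a$.*
3. *A row-finite matrix $X$ satisfies $XP_a=0$ for all $a$ if and only if $X=YH$ with $Y$ row-finite.*

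*Proof.* Choose white vertices $w_{a,i}\in Z_{a,i}$. By Lemma 2, the matrix $T(j,i)=K_a(b_{a,j},w_{a,i})$ is lower triangular with units on the diagonal. Then $P_a(b,j)=\sum_iK_a(b,w_{a,i})T^{-1}(i,j)$ is a finite sum and has the first property.

For the second, it suffices to show that a solution $\chi$ that vanishes for $d_a\ll0$ and on the transversal is zero. Suppose that it vanishes for $d_a\le j$. At a white vertex of $Z_{a,j}$, the equation $H\chi=0$ then involves only the two neighbours on $Z_{a,j}$. Since $\chi(b_{a,j})=0$, it follows that $\chi$ vanishes on $Z_{a,j}$.

Now suppose that $\chi(b_0)\ne0$ and $d_a(b_0)=j+1$. Then $b_0$ does not carry $a$, and neither does its partner $w_0$ in $M_a$. So $w_0$ has another neighbour $b_1$ with $\chi(b_1)\neq0$ and $d_a(b_1)=j+1$. Continuing, we get an infinite $a$-path with no edge carrying $a$, which is therefore also an $(a-1)$-path. On it $d_a$ is constant and $d_{a\pm1}$ are bounded above. It lies in a finite set, contrary to Lemma 1. Induction on $j$ gives $\chi=0$.

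If $XP_a=0$ for all $a$, then $XK_a=0$, so $Y=XG_a$ does not depend on $a$. On the support of a row of $Y$, every $d_a$ is bounded above. As $|d|=-1$ there, this support is finite. Finally $YH=X$. The converse follows from $HP_a=0$. ∎

Let $\Lambda$ be the shift $j\mapsto j+1$. Our **Lax operators** are arbitrary series

$$L_a=\sum_{i\le1}u^{(a)}_i(j)\Lambda^i,\qquad u^{(a)}_1(j)\in R^\times, \tag{7}$$

regarded as $\mathbb Z\times\mathbb Z$ matrices. Solving for the coefficients recursively, we can write $L_a=S_a\Lambda S_a^{-1}$, where $S_a$ has order $0$ and units on the diagonal. The operator $S_a$ is unique up to a right factor in $R[[\Lambda^{-1}]]^\times$ with coefficients independent of $j$. Define

$$\psi_a(b)=\sum_i(P_aS_a)(b,i)\,z^i,\qquad \tilde\psi_a(w)=\sum_i(S_a^{-1}Q_a)(i,w)\,z^{-i-1}. \tag{8}$$

Multiplying these series gives, for $k\ge0$,

$$\operatorname{Res}_z z^k\psi_a(b)\tilde\psi_a(w)=K_{a,k}(b,w),\qquad K_{a,k}:=P_aL_a^kQ_a. \tag{9}$$

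Every entry of these matrix products is a finite sum.

Let $\mathcal H=R((z^{-1}))^n$, with the nondegenerate pairing $\langle x,y\rangle=\sum_a\operatorname{Res}_zx_ay_a$. Put $\mathcal H(m)=\bigoplus_az^{m_a-1}R[[z^{-1}]]$, so that $\mathcal H(m)\perp\mathcal H(-m)$. For an element of $\mathcal H(m)$, the coefficient of $z^{m_a-1}$ in the $a$-th component is called its $a$-th *top coefficient*.

A **wave pair** consists of vectors $\psi(b)\in\mathcal H(d(b))$ and $\tilde\psi(w)\in\mathcal H(-d(w))$ such that $\langle\psi(b),\tilde\psi(w)\rangle=0$ for all $b,w$, and such that the $a$-th top coefficient is a unit at every vertex carrying $a$. Let $U$ and $\tilde U$ be the $R$-spans of the $\psi(b)$ and of the $\tilde\psi(w)$.

**Lemma 4.** *For a wave pair and any face $f$,*

$$\mathcal H=U\oplus\mathcal H(d(f))=\tilde U\oplus\mathcal H(-d(f)),\qquad U=\tilde U^\perp,\qquad \tilde U=U^\perp. \tag{10}$$

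*Moreover, $U\cap\mathcal H(d(b))=R\psi(b)$ and $\tilde U\cap\mathcal H(-d(w))=R\tilde\psi(w)$.*

*Proof.* For every edge,
$$\mathcal H(d(b))=\mathcal H(d(l))\oplus R\psi(b)=\mathcal H(d(r))\oplus R\psi(b).$$
Hence $U+\mathcal H(d(f))$ does not depend on $f$. By (G2), each $d_a$ is unbounded above and below on the faces, so this sum is $\mathcal H$. In the same way, $\tilde U+\mathcal H(-d(f))=\mathcal H$.

An element of $\tilde U^\perp\cap\mathcal H(d(f))$ is therefore orthogonal to $\mathcal H$, and so it is zero. Since $U\subset\tilde U^\perp$, the first sum is direct and $U=\tilde U^\perp$. The assertions about $\tilde U$ follow by symmetry. The last statement follows from the decomposition at the start of the proof and its analogue at $w$. ∎

**Proposition 5.** *Formula (8) is a bijection from the data $(H,S_1,\dots,S_n)$ to wave pairs. Its inverse is given by*

$$H(w,b)^{-1}=\operatorname{Res}_z\psi_\alpha(b)\tilde\psi_\alpha(w),\qquad \psi_a(b_{a,j})=\sum_iS_a(j,i)z^i. \tag{11}$$

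*Proof.* The vectors (8) have the required orders, by Lemma 2 and Proposition 3. They are orthogonal by (9), since $\sum_aK_a=0$. For $b,w\in Z_{a,j}$, the product of their $a$-th top coefficients is the unit $K_a(b,w)$. So they form a wave pair, and (11) follows from (6) and Proposition 3.

Conversely, take a wave pair and define $H$ and $S_a$ by (11). On an edge, only the components $\alpha$ and $\beta$ contribute to the pairing, so $\operatorname{Res}_z\psi_\beta(b)\tilde\psi_\beta(w)=-H(w,b)^{-1}$.

Put $x=(H\psi)(w)\in U$. If $w$ does not carry $c$, then $x_c=O(z^{d_c(w)-1})$. If it does, then $x_c=O(z^{d_c(w)})$ and $\operatorname{Res}_zx_c\tilde\psi_c(w)=1-1=0$, so again $x_c=O(z^{d_c(w)-1})$. Thus $x\in\mathcal H(d(w))\subset\mathcal H(d(f))$ for an adjacent face $f$, and $x=0$ by (10).

Applying Proposition 3 to each coefficient of $\psi_a$ now shows that $\psi$ is given by (8). The given $\tilde\psi(w)$ and the one defined by (8) generate the same module $U^\perp\cap\mathcal H(-d(w))$. Both satisfy (11), so they are equal. ∎

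## 3. From bilinear equation to Lax equation

We first construct the generators of the flows. For each black vertex $b$ fix an adjacent face $f(b)$; this choice fixes a gauge. Given $a$ and $k\ge1$, choose a path $\gamma$ in the dual graph from $f(b)$ to a face on which $d_a\ge d_a(b)+k$. Let $\gamma(w'b')$ be the number of times $\gamma$ crosses the edge $w'b'$ from $l$ to $r$, minus the number of crossings from $r$ to $l$. Define the row-finite matrix

$$B_{a,k}(b,b')=\sum_{w'}\gamma(w'b')\,K_{a,k}(b,w')\,H(w',b'). \tag{12}$$

It depends only on $H$ and $L_a$. For a row-finite $\mathsf B\times\mathsf B$ matrix $X$, put $\pi_c(X)(j,i)=(XP_c)(b_{c,j},i)$. Let $E_a$ be the projection of $\mathcal H$ onto its $a$-th component, and let $\Pi_f$ be the projection onto $U$ along $\mathcal H(d(f))$.

**Proposition 6.** *We have*

$$(B_{a,k}\psi)(b)=\Pi_{f(b)}\big(z^kE_a\psi(b)\big). \tag{13}$$

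*The operator $\pi_c(B_{a,k})-\delta_{ac}L_a^k$ has order at most $0$. Another choice of the paths $\gamma$ changes $B_{a,k}$ by $YH$ with $Y$ row-finite.*

*Proof.* Let $x\in\mathcal H$ and let $wb$ be an edge. By Lemma 4, $\Pi_lx-\Pi_rx=\lambda\psi(b)$ for some $\lambda\in R$.

The vector $y=x-\Pi_lx$ lies in $\mathcal H(d(w)+\mathbf e_\beta)$. Therefore
$$\operatorname{Res}_zy_\beta\tilde\psi_\beta(w)=\langle y,\tilde\psi(w)\rangle=\langle x,\tilde\psi(w)\rangle.$$
On the other hand, $y+\lambda\psi(b)$ lies in $\mathcal H(d(w)+\mathbf e_\alpha)$, so the corresponding residue of its $\beta$-th component is zero. Since $\operatorname{Res}_z\psi_\beta(b)\tilde\psi_\beta(w)=-H(w,b)^{-1}$, we obtain
$$\Pi_lx-\Pi_rx=H(w,b)\,\langle x,\tilde\psi(w)\rangle\,\psi(b).$$
This is a formal counterpart of the Cauchy–Baker–Akhiezer kernel of [10].

For $x=z^kE_a\psi(b)$, the projection at the last face of $\gamma$ is zero. Summing along $\gamma$ and using (9) gives (13). At $b=b_{c,j}$, formula (13) shows that $(\pi_c(B_{a,k})-\delta_{ac}L_a^k)S_c$ has order at most $0$. The last assertion follows from (13) and Proposition 3. ∎

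Now let $R=\mathbb C[[t]]$ and write $\partial_{a,k}=\partial/\partial t^{(a)}_k$. Normalize the rows of $H$ by requiring $H=1$ on $M_n$. The **Lax hierarchy of $\Gamma$** is the system

$$\partial_{a,k}L_c=[\pi_c(B_{a,k}),L_c],\qquad \partial_{a,k}H=C_{a,k}H-HB_{a,k}, \tag{14}$$

where the second equation is required to hold for some row-finite $C_{a,k}$. By Proposition 6, the commutator is well defined and has order at most $1$, and the system does not depend on the paths $\gamma$.

Write $\tau_f=\tau_{d(f)}$, and call a solution of (1) **regular** if $\tau_f(0)\ne0$ for all faces $f$. No condition is placed on the other $\tau_m$. Given a regular $\tau$ and constants $g(b)\in\mathbb C^\times$, put

$$\psi(b)=\frac{g(b)}{\tau_{f(b)}}\,\phi(d(b)),\qquad \tilde\psi(w)=\tilde g(w)\,\tilde\phi(d(w)), \tag{15}$$

with units $\tilde g(w)\in R^\times$. By (2), (4) and equation (1) at $t'=t$, this is a wave pair. Proposition 5 attaches to it operators $H$ and $L_a=S_a\Lambda S_a^{-1}$. Explicitly,

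$$H(w,b)=\pm\frac{\tau_{f(b)}}{\tilde g(w)\,g(b)\,\tau_l\,\tau_r}, \tag{16}$$

with the minus sign exactly on $M_n$. We choose $\tilde g(w)$ so that $H=1$ on $M_n$.

**Theorem 7.** *For every regular solution of (1), these operators satisfy (14).*

*Proof.* Write $\partial=\partial_{a,k}$ and $B=B_{a,k}$. Apply $\partial$ to (1) and set $t'=t$. This shows that $\partial\psi(b)+z^kE_a\psi(b)$ is orthogonal to $\tilde U$, so it lies in $U$.

We have $d(f(b))=d(b)-\mathbf e_c$ for some $c$, and the $c$-th top coefficient of $\psi(b)$ is the constant $\pm g(b)$. Hence $\partial\psi(b)\in\mathcal H(d(f(b)))$. Together with (13), this gives

$$\partial\psi+z^kE_a\psi=B\psi. \tag{17}$$

On the $c$-th transversal, (17) reads $\partial S_c=\pi_c(B)S_c-\delta_{ac}S_c\Lambda^k$. This yields the equation for $L_c$.

Differentiating $H\psi=0$ and using (17), we get $(\partial H+HB)\psi=0$. Thus $(\partial H+HB)P_c=0$ for every $c$, and Proposition 3 provides $C_{a,k}$. ∎

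The gauge-invariant form of the equation for $H$ is explicit. Let $X_f$ be the product of the weights of the edges with $l=f$, divided by the product of the weights of the edges with $r=f$.

**Corollary 8.** *For every edge and every face,*

$$\partial_{a,k}\log\frac{\tau_r}{\tau_l}=H(w,b)K_{a,k}(b,w),\qquad \partial_{a,k}\log X_f=-\sum_{wb\in\partial f}H(w,b)K_{a,k}(b,w).$$

*Proof.* Pair (17) at $b$ with $\tilde\psi(w)$. The right side gives zero, and the second term on the left gives $K_{a,k}(b,w)$. The $\alpha$-th and $\beta$-th top coefficients of $\psi(b)$ are constant multiples of $\tau_l/\tau_{f(b)}$ and $\tau_r/\tau_{f(b)}$. So the first term gives $H(w,b)^{-1}\partial_{a,k}\log(\tau_l/\tau_r)$. This proves the first formula. The second follows from it, because (16) gives $X_f=\pm\prod_{r=f}\tau_l\big/\prod_{l=f}\tau_r$. ∎

## 4. From Lax equation to bilinear equation

The converse has two steps. We show that a solution of (14) is determined by its initial data, and then that all initial data come from a tau function. The second step uses the following classical theorem.

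**Lemma 9** (Sato [16]; for the $n$-component form see [7, 14]). *Let $U\subset\mathbb C((z^{-1}))^n$ be complementary to $\mathcal H(m)$ for some $m$ with $|m|=0$. Then (1) has a solution with $\tau_m(0)\ne0$ such that, for every $p$, all Taylor coefficients in $t$ of $\big(e^{\xi(t^{(a)},z)}\phi_a(p,t,z)\big)_{a=1}^n$ lie in $U$. This solution is unique up to a constant factor.*

The solution is the image of the Plücker vector of $U$ under the $n$-component boson–fermion correspondence.

**Lemma 10.** *The system (14) expresses the derivative of each weight, and of each coefficient $u^{(c)}_i(j)$, as a fixed polynomial in finitely many weights, inverse weights and coefficients of the Lax operators. A solution is therefore determined by its value at $t=0$.*

*Proof.* For the Lax operators this follows from (12) and Proposition 6.

Let $w$ carry $c$, and let $wb$ and $wb'$ be its edges with $\alpha=c$ and with $\beta=c$. Multiply the second equation of (14) on the right by $K_c$ and take the $(w,w)$ entry. Since $HK_c=0$, Lemma 2 gives

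$$\partial_{a,k}\log\frac{H(w,b)}{H(w,b')}=-(HB_{a,k}K_c)(w,w). \tag{18}$$

By (G1), these pairs link all the edges at $w$, and one of these edges has weight $1$. This proves the first assertion. Repeated differentiation then determines all Taylor coefficients at $t=0$. ∎

Changing the constants $g(b)$ in (15) rescales the columns of $H$, followed by the normalization of its rows, and conjugates each $L_a$ by the same constants on its transversal. We call this a *constant gauge transformation*. We call two solutions of (1) *equivalent* if they are related by

$$\tau_m\mapsto s_0\,s_1^{m_1}\cdots s_n^{m_n}\exp\Big(\sum_{a,k}c_{a,k}t^{(a)}_k\Big)\tau_m,\qquad s_i\in\mathbb C^\times,\quad c_{a,k}\in\mathbb C. \tag{19}$$

**Theorem 11.** *Let $\Gamma$ be any $n$-labelled graph.*

1. *Take any nonzero complex weights, equal to $1$ on $M_n$, and any complex operators $L_1,\dots,L_n$ of the form (7). Then (14) has exactly one solution over $\mathbb C[[t]]$ with these values at $t=0$. In particular, the flows commute.*
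2. *Every solution of (14) is obtained from a regular solution of (1) as in Theorem 7.*
3. *This construction is a bijection from regular solutions of (1), modulo equivalence, to solutions of (14), modulo constant gauge transformations.*

*Proof.* Choose dressing operators for the initial data. Let $(\psi^0,\tilde\psi^0)$ be the wave pair (8) over $\mathbb C$, with spans $U_0$ and $\tilde U_0$. By Lemma 4, $U_0$ is complementary to $\mathcal H(d(f_0))$ for any chosen face $f_0$. Lemma 9 gives a solution $\tau$ with $\tau_{f_0}(0)\ne0$ and
$$\phi(d(b))|_{t=0}\in U_0\cap\mathcal H(d(b))=\mathbb C\psi^0(b).$$

Consider an edge $wb$. The $\alpha$-th and $\beta$-th top coefficients of this vector are $\pm\tau_l(0)$ and $\pm\tau_r(0)$, while those of $\psi^0(b)$ are both nonzero. So $\tau_l(0)\ne0$ if and only if $\tau_r(0)\neq0$. The dual graph is connected, hence $\tau$ is regular.

We can now choose $g(b)$ in (15) so that $\psi|_{t=0}=\psi^0$. By Lemma 4, $\tilde\psi(w)|_{t=0}$ is a multiple of $\tilde\psi^0(w)$. The normalization on $M_n$ makes the two equal. By Proposition 5, the solution given by Theorem 7 has the prescribed initial data. It is unique by Lemma 10, and this also proves the second assertion. The commutator of two flows, applied to any unknown, is a Laurent polynomial that vanishes at all initial data, so it is zero.

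It remains to prove the third assertion. The transformation (19) multiplies $\psi_a(b)$ by a constant depending only on $b$ and by the series
$$\lambda_a(z)=s_a^{-1}\exp\Big(-\sum_kc_{a,k}z^{-k}/k\Big).$$
The factors $\lambda_a$ change neither $H$ nor $L_a$, so the map on classes is well defined. It is surjective by the second assertion.

Suppose that $\tau$ and $\tau'$ give the same class. After adjusting $g$, they give the same operators. Their dressing operators at $t=0$ then differ by factors in $\mathbb C[[\Lambda^{-1}]]^\times$. Every element of $\mathbb C[[z^{-1}]]^\times$ has the form $\lambda_a(z)$, so after a transformation (19) the two solutions have the same space $U_0$. Equation (1) at $t'=0$ and $q=d(w)$ shows that, for both of them, the Taylor coefficients in Lemma 9 lie in $\tilde U_0^\perp=U_0$. Hence $\tau$ and $\tau'$ are proportional. ∎

For $I\subset\{1,\dots,n\}$, the equations (14) with $a,c\in I$ form a closed system for $H$ and $(L_a)_{a\in I}$ in the times $(t^{(a)})_{a\in I}$.

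**Corollary 12.** *This subsystem has a unique solution for all initial data. Each solution comes from a regular solution of (1) by setting $t^{(c)}=0$ for $c\notin I$.*

*Proof.* Choose the missing Lax operators arbitrarily at $t=0$, and apply Theorem 11. The proof of Lemma 10 applies to the subsystem and gives uniqueness. ∎

**Example (the two-component discrete KP hierarchy).** On the honeycomb lattice put, for $\mathbf m=(m_1,m_2)$,
$$\hat m=(m_1,-m_2,m_2-m_1),\qquad b(\mathbf m)=\hat m+\mathbf e_1,\qquad f(b(\mathbf m))=\hat m,$$
and take $b_{1,j}=b(j,0)$ and $b_{2,j}=b(0,-j-1)$. The white vertex $\hat m+\mathbf e_1-\mathbf e_2-\mathbf e_3$ is joined to $b(m_1+1,m_2+1)$ by its edge in $M_3$. Its other neighbours are $b(m_1+1,m_2)$ and $b(\mathbf m)$. So $H=\Lambda_1\Lambda_2-\Lambda_1+\rho$ is a normalized operator of our kind.

Take a formal solution of (3) with $\rho$ and $u$ invertible. Restrict $L_1$ and $L_2$ to the two transversals, choose any $L_3$, and form $\psi$ by (8). The relations $HL_c=\hat L_cH$ and Proposition 3 give $L_c\psi_c=z\psi_c$ at every $\mathbf m$, for $c=1,2$. Thus the restrictions determine $L_1$ and $L_2$. We have
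$$\psi_1=O(z^{m_1}),\qquad \psi_2=O(z^{-m_2-1}),\qquad \psi_3=O(z^{m_2-m_1-1}).$$
The top coefficient of $\psi_1$ does not depend on $\mathbf m$, because $L_1$ is monic and $H\psi_1=0$.

The generators in [5] are
$$B^{(1)}_k=(L_1^k)_{\ge0},\qquad B^{(2)}_k=\sum_{i=1}^kv_i(\Lambda_2^{-i}-1),\quad\text{where } L_2^k=\sum_{i\le k}v_i\Lambda_2^{-i}.$$
Comparing orders gives $B^{(a)}_k\psi-z^kE_a\psi\in\mathcal H(\hat m)$. By (13), $B^{(a)}_k$ agrees with $B_{a,k}$ modulo $H$. The projection $\pi_c$ of [5] restricts to ours, since both preserve the action on $\psi_c$.

So we have a solution of the subsystem with $I=\{1,2\}$. By Corollary 12, it comes from a three-component KP tau function at $t^{(3)}=0$. Now take $p=\hat m+\mathbf e_1$ and $q=\hat m'-\mathbf e_1$ in (1), with $t^{(3)}=t'^{(3)}=0$ and $m_1-m_2\ge m_1'-m_2'$. The third term has no residue. After $z\mapsto z^{-1}$ in the second term, what remains is the bilinear equation of [5] for $(-1)^{m_1(m_1-1)/2}\tau_{\hat m}$.

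## 5. Reduction of the hierarchy

Let $N=N_1+\dots+N_n$ with all $N_a\ge1$. The reduction of (1) associated with $\widehat{sl}_N$ and this partition [6, 14] is defined by the additional equation

$$\sum_{a=1}^n\operatorname{Res}_z z^{N_a}e^{\xi(t^{(a)}-t'^{(a)},z)}\phi_a(p,t,z)\tilde\phi_a(q,t',z)=0. \tag{20}$$

For the two-component discrete KP hierarchy, a Lax operator is derived from the analogous equation in [5]. On $\Gamma$ we can prove both directions.

**Theorem 13.** *For a regular $\tau$ and its solution of (14), the following conditions are equivalent.*

1. *Equation (20) holds for all $p$ and $q$.*
2. *There is a row-finite $\mathcal L$ over $\mathbb C[[t]]$ such that $\mathcal LP_a=P_aL_a^{N_a}$ for all $a$.*
3. *There is such an operator over $\mathbb C$ at $t=0$.*

*In this case one can take $\mathcal L=\sum_aB_{a,N_a}$. It satisfies*
$$\pi_a(\mathcal L)=L_a^{N_a},\qquad H\mathcal L=\hat{\mathcal L}H,\qquad \partial_{a,k}\mathcal L=[B_{a,k},\mathcal L]+Y_{a,k}H$$
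*with row-finite $\hat{\mathcal L}$ and $Y_{a,k}$. The derivation $\sum_a\partial_{a,N_a}$ annihilates $H$ and every $L_c$.*

*Proof.* Put $\zeta=\sum_az^{N_a}E_a$. By (8), the relations $\mathcal LP_a=P_aL_a^{N_a}$ mean that $\mathcal L\psi=\zeta\psi$.

Equation (20) at $t'=t$ gives $\zeta\psi(b)\in\tilde U^\perp=U$. By (13), $\zeta\psi=\sum_aB_{a,N_a}\psi$. So the first condition implies the second, which implies the third.

The third condition gives $\zeta U_0\subset U_0$. As in the proof of Theorem 11, the Taylor coefficients of $(e^{\xi}\phi_a(p))_a$ lie in $U_0$. By symmetry, those of $(e^{-\xi}\tilde\phi_a(q))_a$ lie in $U_0^\perp$. This proves (20).

Next, $H\mathcal L\psi=\zeta H\psi=0$. Differentiating $\mathcal L\psi=\zeta\psi$ and using (17) gives $(\partial_{a,k}\mathcal L-[B_{a,k},\mathcal L])\psi=0$. Proposition 3 now provides $\hat{\mathcal L}$ and $Y_{a,k}$.

Finally, (17) gives $\sum_a\partial_{a,N_a}\psi=0$, so this derivation annihilates each $S_c$. It annihilates $H$ by (18), since $H\mathcal LK_c=\hat{\mathcal L}HK_c=0$. ∎

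**Corollary 14.** *Let $H$ be a complex normalized operator on $\Gamma$. Let $\mathcal L$ be a complex $\mathsf B\times\mathsf B$ matrix with $d(b)-d(b')$ bounded on its support, and suppose that $H\mathcal L=\hat{\mathcal L}H$ with $\hat{\mathcal L}$ row-finite. Suppose also that each $\pi_a(\mathcal L)$ has order $N_a$ and a nowhere vanishing leading coefficient. Then $\pi_a(\mathcal L)=L_a^{N_a}$ for some $L_a$ of the form (7), and the tau function with initial data $(H,L_1,\dots,L_n)$ satisfies (1) and (20).*

*Proof.* Solving recursively, we can write $\pi_a(\mathcal L)=S_a\Lambda^{N_a}S_a^{-1}$. Take $L_a=S_a\Lambda S_a^{-1}$. The columns of $\mathcal LP_a$ are annihilated by $H$ and vanish for $d_a\ll0$. So $\mathcal LP_a=P_a\pi_a(\mathcal L)$ by Proposition 3, and Theorems 11 and 13 apply. ∎

## 6. Conclusions and Discussions

For every $n$-labelled graph we have shown that the following objects correspond to one another, up to the constant transformations of Section 4:

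* solutions of the $n$-component KP bilinear equation that are invertible on the faces;
* solutions of the Lax hierarchy (14);
* nonzero complex edge weights together with $n$ unconstrained scalar Lax operators at $t=0$.

The equivalence of [5] corresponds to a triangular Newton polygon with one of the three families of times set to zero. For any other polygon the sides index the components of the KP hierarchy in the same way, and two discrete variables suffice for every $n$.

Our results concern formal power series, and we have not studied convergence in $t$. It would also be interesting to compare the equations of Corollary 8, for periodic weights, with the Hamiltonian flows of [9], and to find analogues for the BKP and DKP hierarchies.

## References

1. M. Adler, P. van Moerbeke, Vertex operator solutions to the discrete KP-hierarchy, *Commun. Math. Phys.* 203 (1999), 185–210.
2. A. I. Bobenko, N. Bobenko, Yu. B. Suris, Dimers and M-curves, arXiv:2402.08798.
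3. C. Boutillier, D. Cimasoni, B. de Tilière, Minimal bipartite dimers and higher genus Harnack curves, arXiv:2112.12622.
4. N. Broomhead, Dimer models and Calabi–Yau algebras, *Mem. Amer. Math. Soc.* 215 (2012).
5. W. Cao, J. Cheng, J. Wang, The two-component discrete KP hierarchy, arXiv preprint, August 2025.
6. T. Cui, J. Wang, W. Cao, J. Cheng, Lax formulation of 3-component KP hierarchy by Shiota construction, arXiv:2407.21334.
7. E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Transformation groups for soliton equations III, *J. Phys. Soc. Japan* 50 (1981), 3806–3812.
8. V. V. Fock, Inverse spectral problem for GK integrable system, arXiv:1503.00289.
9. A. B. Goncharov, R. Kenyon, Dimers and cluster integrable systems, *Ann. Sci. Éc. Norm. Supér.* 46 (2013), 747–813.
10. P. G. Grinevich, A. Yu. Orlov, Virasoro action on Riemann surfaces, Grassmannians, $\det\bar\partial_J$ and Segal–Wilson τ-function, in *Problems of Modern Quantum Field Theory*, Springer, 1989.
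11. S. Grushevsky, I. Krichever, Integrable discrete Schrödinger equations and a characterization of Prym varieties by a pair of quadrisecants, arXiv:0705.2829.
12. D. R. Gulotta, Properly ordered dimers, R-charges, and an efficient inverse algorithm, *JHEP* 10 (2008), 014.
13. A. Ishii, K. Ueda, A note on consistency conditions on dimer models, arXiv:1012.5449.
14. V. G. Kac, J. W. van de Leur, The $n$-component KP hierarchy and representation theory, *J. Math. Phys.* 44 (2003), 3245–3293; see also arXiv:2304.05737.
15. S. V. Manakov, The method of the inverse scattering problem and two-dimensional evolution equations, *Uspekhi Mat. Nauk* 31:5 (1976), 245–246.
16. M. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, *RIMS Kôkyûroku* 439 (1981), 30–46.
17. T. Shiota, Prym varieties and soliton equations, in *Infinite-Dimensional Lie Algebras and Groups*, World Scientific, 1989.
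18. D. Zakharov, A discrete analogue of the modified Novikov–Veselov hierarchy, arXiv:0904.3728.
19. Tau functions in the dimer model, arXiv:2612.18992.
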